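\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\e\varepsilon
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\de\partial
\newcommand\vfi\varphi
\newcommand\I{\mathcal I}
\newcommand\Hs{\mathcal H}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\renewcommand\S\Sigma
\renewcommand\l\lambda
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Double curvature prescription with arbitrary signs]{The double curvature prescription problem with curvatures of arbitrary sign}
\author{Claude}
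\date{Autonomous unpublished manuscript}
\keywords{Prescribed curvature, conformal metrics, sign-changing curvature, mountain pass, non-existence.}
\subjclass[2020]{35J20, 58J32}

\begin{document}

\begin{abstract}
We prescribe the Gaussian curvature $K$ of a disk and the geodesic curvature $h$ of its boundary, both invariant under a rotation, with no restriction on their signs. A solution exists as soon as $K>0$ somewhere or $h>\sqrt{K_-}$ somewhere on the boundary, provided a non-degeneracy condition holds at the boundary points where $h=\sqrt{-K}$. Nothing is required of the interior nodal set of $K$. Two examples show that the statement is false without non-degeneracy, even for $K\equiv-1$. We also treat surfaces with zero Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Given a compact connected surface $(\S,g)$ with boundary and two functions $K\in C^1(\S)$, $h\in C^1(\de\S)$, we look for a conformal metric $e^ug$ with Gaussian curvature $K$ and boundary geodesic curvature $h$. After a preliminary conformal change (\cite[Proposition 3.1]{lmr}), $g$ has constant curvature and geodesic boundary, and the question becomes the solvability of
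\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u+\frac{4\pi\chi(\S)}{|\S|}=2Ke^u&\text{in }\S\\[2pt]
\de_\nu u=2he^{u/2}&\text{on }\de\S.
\end{array}\right.
\end{equation}
Every solution satisfies the Gauss--Bonnet identity
\begin{equation}\label{gb}
\int_\S Ke^u+\int_{\de\S}he^{u/2}=2\pi\chi(\S).
\end{equation}

When $\chi(\S)>0$ we take for $\S$ the closed upper half-sphere, which we identify with the closed unit disk $\D$ by stereographic projection. By \eqref{gb}, one of $K,h$ must then be positive somewhere, and there are further obstructions of Kazdan--Warner type \cite{jlmr}. Since Moser's work on the sphere \cite{moser}, symmetry has been the standard way around the latter. We call a function \emph{$k$-symmetric}, for an integer $k\ge2$, if it is invariant under the rotation of angle $2\pi/k$ about the vertical axis.

The known results for symmetric data depend on the sign of $K$. The case $K\equiv0$ is studied in \cite{liuhuang}. Cruz-Bl\'azquez and Ruiz \cite{cr} solved the problem for $K,h\ge0$, and allowed small negative parts by perturbation. Battaglia and L\'opez-Soriano \cite[Theorem 1.1]{bls} removed the condition on $h$: they only need $K\ge0$, $K\not\equiv0$. On the opposite side, L\'opez-Soriano, Reyes-S\'anchez and Ruiz \cite[Theorem 1.1]{lrr1} considered $K\le0$ with $K<0$ on $\de\S$. They found a solution if the function
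$$\mathfrak D:=\frac h{\sqrt{|K|}},$$
introduced in \cite{lmr}, exceeds $1$ somewhere and has non-zero derivative wherever it equals $1$. Without symmetry, existence criteria are given in \cite{ruiz,struweflow,lllz} for non-negative curvatures and in \cite{lrr2} for $K<0$.

Here we let both curvatures change sign freely. Write $t_\pm=\max\{\pm t,0\}$ and let $\de_s$ be the derivative along $\de\S$. We use two conditions.
\begin{itemize}
\item[(H1)] Either $K(x)>0$ for some $x\in\S$, or $h(p)>\sqrt{K_-(p)}$ for some $p\in\de\S$.
\item[(H2)] At each $p\in\de\S$ with $h(p)\ge0$ and $K(p)+h(p)^2=0$, one of the following holds: $\de_s(K+h^2)(p)\ne0$; or $K\ge0$ in a neighborhood of $p$ in $\S$; or $h\le0$ in a neighborhood of $p$ in $\de\S$.
\end{itemize}
Where $K<0$, (H2) says that $\de_s\mathfrak D\ne0$ whenever $\mathfrak D=1$. By a \emph{subsolution} we mean a Lipschitz function which satisfies \eqref{P} weakly with ``$\le$'' in both lines, that is, a conformal metric whose curvatures do not exceed $K$ and $h$. Our main result is the following.

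\begin{theorem}\label{thm:main}
Assume $\S$ is the half-sphere and $K,h$ are $k$-symmetric and satisfy {\rm(H2)}.
\begin{enumerate}
\item If {\rm(H1)} holds, then \eqref{P} has a $k$-symmetric solution.
\item If {\rm(H1)} fails, then \eqref{P} has a $k$-symmetric solution if and only if it has a subsolution, symmetric or not.
\end{enumerate}
\end{theorem}

Part (1) contains the existence theorems of \cite{bls} and \cite{lrr1} for $k$-symmetric data. It puts no restriction on the size of $K_-$ or on the interior nodal set of $K$. For constant $K\le0$, (H1) is also necessary, by \eqref{gb} and \cite[Theorem 1.2]{lrr1}. In the following special case the Gauss--Bonnet obstruction is the only one.

\begin{corollary}
Assume $\S$ is the half-sphere, $K,h$ are $k$-symmetric, and $K\ge0$ in a neighborhood of $\spt h_+$ (for instance, $K>0$ on $\de\S$, or $h\le0$). Then \eqref{P} is solvable if and only if $K$ or $h$ is positive somewhere.
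\end{corollary}

With no hypothesis beyond symmetry, we can describe the solvable range up to a null set.

\begin{theorem}\label{thm:ae}
Assume $\S$ is the half-sphere and $K,h$ are $k$-symmetric. There is $\l_*\in[-\infty,+\infty)$ such that \eqref{P}, with $h+\l$ in place of $h$, has no solution for $\l<\l_*$ and has a $k$-symmetric solution for almost every $\l>\l_*$. Moreover, $\l_*=-\infty$ if and only if $K$ is positive somewhere.
\end{theorem}

This suggests that (H1) alone might be sufficient. It is not, under either of its alternatives.

\begin{theorem}\label{thm:non}
Assume $\S$ is the half-sphere, identified with $\D$.
\begin{enumerate}
\item Let $K$ be smooth, radial and non-increasing in $|x|$, with $K(x)<K(0)=1$ for $x\ne0$ and $K(x)=-1$ for $|x|\ge\frac15$. For constant $h$, problem \eqref{P} is solvable if and only if $h\ne1$.
\item There are smooth $2$-symmetric functions $h$ with $\max h>1$, arbitrarily close to $1$ in $C^\infty$, such that \eqref{P} with $K\equiv-1$ has no solution, symmetric or not.
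\end{enumerate}
\end{theorem}

Thus (H2) cannot be dropped from Theorem \ref{thm:main}, and ``almost every'' cannot be replaced by ``every'' in Theorem \ref{thm:ae}. Part (2) also shows that the hypothesis on $\de_s\mathfrak D$ in \cite{lrr1} cannot be removed. In both examples (H2) fails along arcs where $K<0$. We do not decide whether it is needed at isolated points, or at points where $K=h=0$.

The same method applies when $\chi(\S)=0$, where $g$ is flat and no symmetry is required.

\begin{theorem}\label{thm:zero}
Assume $\chi(\S)=0$, {\rm(H1)}, {\rm(H2)} and $\int_{\de\S}h<0$. Then \eqref{P} has a solution.
\end{theorem}

This contains cases (1) and (2) of \cite[Theorem 1.2]{bls}, as well as \cite[Theorem 1.3]{lmr}.

As in \cite{lmr,lrr1}, solutions come from a mountain pass and Struwe's monotonicity trick. In those papers compactness follows from a blow-up analysis with Morse index bounds, which uses $K<0$ on the boundary. We use the energy level instead. As on closed surfaces (compare \cite{dingliu}), Gauss--Bonnet eliminates $K$ from the energy of a solution. What remains to be proved is the one-sided bound
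$$\int_{\de\S}he^{u/2}\le o\left(\int_\S|\nabla u|^2\right),$$
and this can be done locally along the boundary.

Section 2 sets up the variational problem and Section 3 proves the above bound. Theorems \ref{thm:main} and \ref{thm:ae} are proved in Section 4, Theorem \ref{thm:zero} in Section 5, and Theorem \ref{thm:non} in Section 6.

\section{Variational formulation and setting}

In Sections 2--5 we are in one of two situations. Either $\S$ is the half-sphere, $K,h$ are $k$-symmetric and $\Hs$ is the space of $k$-symmetric functions in $H^1(\S)$; or $\chi(\S)=0$ and $\Hs=H^1(\S)$. We write $\chi=\chi(\S)$, denote by $\bar u$ the mean of $u$ on $\S$, and set
$$E(u):=\int_\S|\nabla u|^2,\qquad L(u):=\int_{\de\S}e^{u/2},\qquad N(u):=L(u)+\left(\int_\S e^u\right)^{1/2}.$$
Let $(P_\l)$ be problem \eqref{P} with $h+\l$ in place of $h$. Its energy functional is
$$\I_\l(u):=\frac12E(u)+4\pi\chi\bar u-2\int_\S Ke^u-4\int_{\de\S}(h+\l)e^{u/2},\qquad\I:=\I_0.$$
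By symmetric criticality, critical points of $\I_\l$ on $\Hs$ solve $(P_\l)$. Weak solutions belong to $W^{2,p}(\S)$ for all $p<\infty$ and are $C^2$ in the interior; they are smooth if the data are (see \cite{cherrier}). The maps $u\mapsto e^u\in L^2(\S)$ and $u\mapsto e^{u/2}\in L^2(\de\S)$ send weakly convergent sequences in $\Hs$ to strongly convergent ones.

Symmetry enters through the following improved Trudinger--Moser inequality, which is a consequence of \cite[Proposition 3.4]{bls} with $\e=\frac14$.

\begin{proposition}
On the half-sphere there is $C$ such that
\begin{equation}\label{mt}
8\pi\log N(u)\le4\pi\bar u+\frac5{16}E(u)+C\qquad\text{for all }u\in\Hs.
\end{equation}
\end{proposition}

Condition (H1) makes the functional unbounded from below at large mass.

\begin{lemma}\label{lem:down}
If {\rm(H1)} holds, there are $v_n\in\Hs$ with $\I(v_n)\to-\infty$ and $N(v_n)\to+\infty$.
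\end{lemma}

\begin{proof}
If $K$ is positive somewhere, take $v_n=n\vfi$, where $0\not\equiv\vfi\in\Hs$ is smooth, non-negative and supported in the interior of $\S$, inside $\{K>0\}$. Then $\I(v_n)\le Cn^2-ce^{cn}$ and $N(v_n)\to+\infty$.

Otherwise there is $\kappa>0$ such that $K>-\kappa^2$ and $h>\kappa$ on some boundary arc. Let $t\in\Hs$ be smooth, positive in the interior and equal to $\dist(\cdot,\de\S)$ near $\de\S$. Let $\omega\in\Hs$ be smooth, non-negative and independent of $t$ near $\de\S$. We choose $\omega$ so that its zero set $\Gamma$ in $\de\S$ has positive length and $K>-\kappa^2$, $h>\kappa$ on $\Gamma$. Put $v_\e=-2\log(\kappa(t+\omega+\e))$. By dominated convergence, for continuous $G$,
$$\int_\S\frac{\e G}{(t+\omega+\e)^2}\to\int_\Gamma G,\qquad\int_{\de\S}\frac{\e G}{\omega+\e}\to\int_\Gamma G\qquad\text{as }\e\to0.$$
Since $\bar v_\e$ is bounded and $|\nabla(t+\omega)|=1$ on $\Gamma$, we get $N(v_\e)\to+\infty$ and
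$$\e\,\I(v_\e)\to\int_\Gamma\left(2-\frac{2K}{\kappa^2}-\frac{4h}\kappa\right)<0.\qedhere$$
\end{proof}

The next lemma is the reason why the interior behavior of $K$ plays no role.

\begin{lemma}\label{lem:grad}
Let $\l_n$ be bounded and let $u_n\in\Hs$ satisfy $\I_{\l_n}(u_n)\le C$, $\I_{\l_n}'(u_n)[1]\to0$ and
$$\int_{\de\S}(h+\l_n)e^{u_n/2}\le\frac1{16}E(u_n)+C.$$
Then $E(u_n)$ is bounded.
\end{lemma}

\begin{proof}
The identity
$$\I_\l(u)-\I_\l'(u)[1]=\frac12E(u)+4\pi\chi\bar u-4\pi\chi-2\int_{\de\S}(h+\l)e^{u/2}$$
gives $\frac38E(u_n)+4\pi\chi\bar u_n\le C$, which settles the case $\chi=0$. If $\chi=1$, then $\int_\S Ke^{u_n}+\int_{\de\S}(h+\l_n)e^{u_n/2}\to2\pi$, so $N(u_n)$ stays away from zero. By \eqref{mt}, $4\pi\bar u_n\ge-\frac5{16}E(u_n)-C$, and therefore $\frac1{16}E(u_n)\le C$.
\end{proof}

\begin{lemma}\label{lem:ps}
Let $\l_n\to\l$, where $(K,h+\l)$ satisfies {\rm(H1)}. Assume that $E(u_n)$ is bounded, $\I_{\l_n}'(u_n)\to0$ in $\Hs^*$ and $\I_{\l_n}(u_n)\to c\in\R$, with $c\ne0$ if $\chi=0$. Then a subsequence of $u_n$ converges to a critical point of $\I_\l$ at level $c$.
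\end{lemma}

\begin{proof}
We may assume $w_n:=u_n-\bar u_n\rightharpoonup w$. Suppose $\bar u_n\to+\infty$. Dividing $\I_{\l_n}'(u_n)[K]\to0$ by $e^{\bar u_n}$ gives $\int_\S K^2e^w=0$, so $K\equiv0$. Testing with an extension of $h+\l$ and dividing by $e^{\bar u_n/2}$ then gives $h+\l\equiv0$, against (H1).

Suppose $\bar u_n\to-\infty$. Then the exponential terms tend to zero. Testing with $1$ gives $\chi=0$, and testing with $w_n$ gives $E(u_n)\to0$. Hence $c=0$, a contradiction.

So $u_n$ is bounded in $\Hs$, and the compactness of the exponential terms gives strong convergence of a subsequence.
\end{proof}

We say that $\I$ has a \emph{mountain pass geometry} if there are $u^0,u^1\in\Hs$ and $\l_0>0$ such that, for $|\l|\le\l_0$, the pair $(K,h+\l)$ satisfies (H1) and
$$c(\l):=\inf_\gamma\max_\gamma\I_\l>\max\{\I_\l(u^0),\I_\l(u^1)\},\qquad\text{with }c(\l)>0\text{ if }\chi=0.$$
Here $\gamma$ runs over the paths in $\Hs$ from $u^0$ to $u^1$. Note that $c(\l)$ is non-increasing.

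The following is a version of the monotonicity trick \cite{struwe,jeanjean}. We prove it because the sets on which $\I_\l$ and $L$ are bounded need not be bounded in $\Hs$.

\begin{proposition}\label{prop:ae}
If $\I$ has a mountain pass geometry, then $c(\l)$ is a critical value of $\I_\l$ for almost every $\l\in(-\l_0,\l_0)$.
\end{proposition}

\begin{proof}
Fix a point $\l$ where $c(\cdot)$ is differentiable, and set $c=c(\l)$, $M=|c'(\l)|+3$. Suppose that $c$ is not a critical value. We claim that there is $\delta>0$ such that every $u$ in
$$\mathcal A:=\{u\in\Hs:\ |\I_\l(u)-c|\le\delta,\ L(u)\le M+1\}$$
admits $V\in\Hs$ with $\|V\|+|L'(u)V|<1$ and $\I_\l'(u)V<-\delta$. If not, there are $u_n$ with $\I_\l(u_n)\to c$, $L(u_n)\le M+1$ and
$$|\I_\l'(u_n)V|\le\tfrac1n\left(\|V\|+|L'(u_n)V|\right)\qquad\text{for all }V\in\Hs.$$
Since $L'(u)[1]=L(u)/2$, Lemma \ref{lem:grad} shows that $E(u_n)$ is bounded. The bound on $L(u_n)$, with Jensen's and the trace inequalities, then bounds $\bar u_n$ from above. Hence $L'(u_n)$ is bounded in $\Hs^*$ and $\I_\l'(u_n)\to0$. Lemma \ref{lem:ps} gives a contradiction, and the claim follows.

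Decreasing $\delta$, we may assume $u^0,u^1\notin\mathcal A$. A partition of unity gives a locally Lipschitz vector field $W$ on $\Hs$, vanishing at $u^0$ and $u^1$, such that
$$\|W\|+|L'W|\le1\ \text{ and }\ \I_\l'W\le0\ \text{ on }\Hs,\qquad\I_\l'W\le-\delta\ \text{ on }\mathcal A.$$
For small $\sigma>0$ choose a path $\gamma$ with $\max_\gamma\I_{\l-\sigma}\le c+(M-1)\sigma$. Since $\I_{\l-\sigma}=\I_\l+4\sigma L$, we have $\I_\l\le c+M\sigma$ on $\gamma$, and $L\le M$ at those points of $\gamma$ where $\I_\l\ge c-\sigma$.

Let $\gamma$ flow along $W$ for unit time. Some trajectory ends at a level at least $c$. It starts with $L\le M$, so $L\le M+1$ all along it, and it stays in $\mathcal A$ if $M\sigma<\delta$. Its final level is then at most $c+M\sigma-\delta<c$, a contradiction.
\end{proof}

\section{Estimate of the boundary term}

To pass from almost every $\l$ to $\l=0$ we need the following estimate. It uses neither symmetry nor the value of $\chi$.

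\begin{proposition}\label{prop:key}
Assume {\rm(H2)}. Let $0\ge\l_n\to0$, $h_n:=h+\l_n$, and let $u_n$ solve $(P_{\l_n})$ with $E_n:=E(u_n)\to+\infty$. Then
$$\limsup_{n\to\infty}\frac1{E_n}\int_{\de\S}h_ne^{u_n/2}\le0.$$
\end{proposition}

We work in isothermal coordinates $x=(s,t)$, with $t\ge0$ in boundary charts. For a solution of \eqref{P}, write $e^ug=e^U|dx|^2=y^{-2}|dx|^2$. Then $U-u$ is a fixed smooth function, and
\begin{equation}\label{y}
y\Delta y-|\nabla y|^2=K\quad\text{for }t>0,\qquad y_t=h\quad\text{for }t=0.
\end{equation}
Equivalently, for $v$ compactly supported in the chart,
\begin{equation}\label{weak}
\int\nabla U\cdot\nabla v=2\int Ke^Uv+2\int_{t=0}he^{U/2}v.
\end{equation}
Let $X=(X^1,X^2)$ and $\psi$ be smooth and compactly supported, with $X^2=0$ on $\{t=0\}$. Taking $v=X\cdot\nabla U+\psi$ and integrating by parts gives the Pohozaev identity
\begin{equation}\label{poh}
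\begin{split}
\int\big(Q_X+\nabla U\cdot\nabla\psi\big)={}&2\int e^U\big(K\psi-\dv(KX)\big)\\
&+\int_{t=0}e^{U/2}\big(2h\psi-4(hX^1)_s\big),
\end{split}
\end{equation}
where $Q_X=\frac12(X^1_s-X^2_t)(U_s^2-U_t^2)+(X^1_t+X^2_s)U_sU_t$.

The first lemma is a boundary form of Ahlfors' comparison with the hyperbolic metric \cite{ahlfors}. A related contact argument appears in \cite{lrr1}.

\begin{lemma}\label{lem:bar}
Let $B$ be the open disk of radius $R$ and center $x_0=(s_0,t_0)$, $t_0>0$, and let $y>0$ solve \eqref{y} on $\overline B\cap\{t\ge0\}$. Assume that, for some $\kappa>0$, we have $K<-\kappa^2$ there and $h<\kappa t_0/R$ on $B\cap\{t=0\}$. Then
$$y\ge y_B:=\kappa\,\frac{R^2-|x-x_0|^2}{2R}\qquad\text{in }B\cap\{t\ge0\}.$$
\end{lemma}

\begin{proof}
The function $y_B$ solves \eqref{y} with the constants $-\kappa^2$ and $\kappa t_0/R$. Choose $x_1\in B\cap\{t=0\}$, or $x_1=x_0$ if this set is empty, and let $B_r=x_1+r(B-x_1)$ for $0<r\le1$. For small $r$ we have $y>y_{B_r}$. If the statement fails, then for some $r$ the function $y-y_{B_r}$ has a zero minimum at a point of $B_r\cap\{t\ge0\}$. If $t>0$ at that point, then $K\ge-\kappa^2$ there. If $t=0$, then $h\ge\kappa t_0/R$ there. Both are excluded.
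\end{proof}

\begin{lemma}\label{lem:int}
In the setting of Proposition \ref{prop:key}, let $Z$ be a compact subset of $\{K<0\}\setminus\de\S$. Then $\int_Z|\nabla u_n|^2=O(\sqrt{E_n})$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bar}, $u_n\le C$ in a neighborhood of $Z$, so $\Delta u_n$ is bounded there. Let $m_n$ and $M_n$ be the minimum and maximum of $u_n$ on $Z$. Interior estimates for $u_n-\bar u_n$ give $M_n-m_n=O(\sqrt{E_n})$. Test $(P_{\l_n})$ with $\min\{(M_n-u_n)_+,M_n-m_n\}$. Since $u_n\le C$ on the support of this function, we obtain
$$\int_Z|\nabla u_n|^2\le\int_{\{m_n<u_n<M_n\}}|\nabla u_n|^2\le C(M_n-m_n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Call $p\in\de\S$ \emph{good} if
\begin{equation}\label{good}
\limsup_{n\to\infty}\frac1{E_n}\int_{\de\S}\vfi\,h_ne^{u_n/2}\le0
\end{equation}
for every smooth $\vfi\ge0$ supported in some fixed neighborhood of $p$. By a partition of unity, \eqref{good} then holds for every smooth $\vfi\ge0$ whose support consists of good points. So it is enough to show that all points are good. By (H2), the six cases below cover $\de\S$.

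We use a chart centered at $p$ and drop the index $n$ from $U$ and $y$. We extend $\vfi$ as $v=\vfi(s)\eta(t)$, where $\eta\ge0$ is a cut-off with small support and $\eta=1$ near $0$.

\smallskip
\emph{Case 1: $h\le0$ near $p$.} Then $h_n\le0$ near $p$, and there is nothing to prove.

\smallskip
\emph{Case 2: $K\ge0$ near $p$.} By \eqref{weak}, $2\int_{t=0}\vfi h_ne^{U/2}\le\int\nabla U\cdot\nabla v=O(\sqrt{E_n})$.

\smallskip
\emph{Case 3: $K(p)<0$ and $h(p)<\sqrt{|K(p)|}$.} Choose $\kappa>0$ and $\theta\in(0,1)$ with $K<-\kappa^2$ and $h<\kappa\theta$ near $p$. Lemma \ref{lem:bar}, with $x_0=(0,\theta R)$ and $R$ small, shows that $u_n\le C$ near $p$.

\smallskip
\emph{Case 4: $h(p)>\sqrt{K_-(p)}$.} Choose $\kappa,c>0$ such that $K\ge-\kappa^2$ and $h_n\ge\kappa+c$ near $p$, for large $n$. Set
$$z:=y-\kappa t,\qquad V:=\frac{z_+\nabla z}{y^2}.$$
On $\{z>0\}$, equation \eqref{y} and $|\nabla y-\nabla z|=\kappa$ give
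\begin{align*}
y^3\dv V&=y|\nabla z|^2+z\big(|\nabla y|^2+K\big)-2z\nabla z\cdot\nabla y\\
&=\kappa t|\nabla z|^2+z(K+\kappa^2)\ge0.
\end{align*}
Also $V\in W^{1,2}$, $V=0$ on $\{z\le0\}$, and the $t$-component of $V$ on $\{t=0\}$ is $(h_n-\kappa)/y$. The divergence theorem yields
$$\int_{t=0}\vfi\,(h_n-\kappa)e^{U/2}\le-\int\nabla v\cdot V.$$
On $\{z>0\}$ we have $z/y\le1$ and $\kappa/y\le1/t$. Hence
$$|\nabla v\cdot V|\le\tfrac12|\nabla v||\nabla U|+|v_t|/t.$$
As $v_t=0$ near $\{t=0\}$, we conclude that $\int_{t=0}\vfi e^{U/2}=O(\sqrt{E_n})$.

\smallskip
\emph{Case 5: $K(p)<0$, $h(p)=\sqrt{|K(p)|}$ and $\de_s(K+h^2)(p)\ne0$.} We use a local version of the holomorphic domain variations of \cite{lmr}. Let $a=K_s(p)/K(p)$ and
$$X:=\big(\vfi(s),\,t\vfi'(s)\big)\eta(t),\qquad\psi:=\dv X+aX^1.$$
Then $|Q_X|\le Ct|\nabla U|^2$, and $\psi=2\vfi'+a\vfi$ on $\{t=0\}$. Thus \eqref{poh} gives
\begin{equation}\label{case5}
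\begin{split}
\left|\int_{t=0}\vfi\,(2ah_n-4h_s)e^{U/2}\right|\le{}&2\int v\,|aK-K_s|\,e^U\\
&+C\int_{\spt X}t\big(|\nabla U|^2+e^U\big)+O(\sqrt{E_n}).
\end{split}
\end{equation}
At $p$ we have $aK-K_s=0$ and $b:=2ah-4h_s=-\frac2h\de_s(K+h^2)\ne0$. We may therefore fix a neighborhood of $p$ in which $K<0$ and, for large $n$,
$$|2ah_n-4h_s-b|\le\frac{|b|}4,\qquad2\|h_n\|_\infty|aK-K_s|\le\frac{|b|}4|K|.$$
By \eqref{weak}, $\int v|K|e^U\le\|h_n\|_\infty\int_{t=0}\vfi e^{U/2}+O(\sqrt{E_n})$. So the first term on the right of \eqref{case5} can be absorbed on the left.

Using in \eqref{weak} the function $t$ times a cut-off, we get $\int_{\spt X}te^U=O(\sqrt{E_n})$. Splitting at $t=\delta$ and using Lemma \ref{lem:int}, we get $\int_{\spt X}t|\nabla U|^2\le C\delta E_n+C_\delta\sqrt{E_n}$ for every $\delta>0$. Therefore $\int_{t=0}\vfi e^{U/2}=o(E_n)$.

\smallskip
\emph{Case 6: $K(p)=h(p)=0$ and $K_s(p)\ne0$.} Let $\xi\ge0$ be a cut-off, equal to $1$ near $p$ and supported in a half-disk where $|K_s|\ge c>0$. Take $X=(\xi^4,0)$ and $\psi=\dv X$ in \eqref{poh}. Since $K\psi-\dv(KX)=-\xi^4K_s$, we find
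$$\int\xi^4e^U\le CE_n+C\int_{t=0}\xi^3e^{U/2}.$$
On the other hand,
$$\int_{t=0}\xi^3e^{U/2}=-\int\de_t\big(\xi^3e^{U/2}\big)\le C\sqrt{E_n}\left(\int\xi^4e^U\right)^{1/2}.$$
Hence $\int_{t=0}\xi^3e^{U/2}=O(E_n)$.

The boundary points near $p$, other than $p$, have $K\ne0$, so they are good by Cases 1--5. For $\vfi$ supported near $p$, split $\vfi$ into a part supported in $\{|s|<\delta\}$ and a part vanishing near $p$. This bounds the left side of \eqref{good} by $C\sup_{|s|<\delta}|h|$, which tends to $0$ with $\delta$.
\end{proof}

\begin{corollary}\label{cor:ex}
If $\I$ has a mountain pass geometry and {\rm(H2)} holds, then \eqref{P} has a solution in $\Hs$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:ae} gives $\l_n\nearrow0$ and solutions $u_n\in\Hs$ of $(P_{\l_n})$ at levels $c(\l_n)\in[c(0),c(-\l_0)]$. If $E(u_n)\to+\infty$ along a subsequence, Proposition \ref{prop:key} contradicts Lemma \ref{lem:grad}. So $E(u_n)$ is bounded and Lemma \ref{lem:ps} applies.
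\end{proof}

\section{The case \texorpdfstring{$\chi(\S)>0$}{of positive Euler characteristic}}

\begin{lemma}\label{lem:mp}
On the half-sphere, {\rm(H1)} implies that $\I$ has a mountain pass geometry.
\end{lemma}

\begin{proof}
By \eqref{mt}, there is $C_0$ such that $\I_\l\ge-C_0$ on $\{N=1\}$ for $|\l|\le1$. A very negative constant $u^0$ has $N(u^0)<1$ and $\I(u^0)<-C_0$. Lemma \ref{lem:down} gives $u^1$ with $N(u^1)>1$ and $\I(u^1)<-C_0$. These inequalities and (H1) persist for small $|\l|$, and every path from $u^0$ to $u^1$ meets $\{N=1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Lemma \ref{lem:mp} and Corollary \ref{cor:ex}.

In part (2) we have $K\le0$ and $K+h_+^2\le0$ on $\de\S$. We claim that $K+h^2<0$ on $\spt h_+$. Suppose $K+h^2=0$ at some $p\in\spt h_+$. Then $p$ is a maximum point of the $C^1$ function $K+h_+^2$ on $\de\S$, so $\de_s(K+h^2)(p)=0$. There are also points arbitrarily close to $p$ where $h>0$, and $K<0$ at such points. This contradicts (H2).

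By the claim, there are $\theta<1$ and a smooth vector field $Y$, supported in $\{K<0\}$, with $|Y|\le\theta\sqrt{|K|}$ in $\S$ and $Y\cdot\nu\ge h_+$ on $\de\S$. As in \cite[Lemma 3.2]{lmr}, for $\theta<\theta'<1$,
$$4\int_{\de\S}he^{u/2}\le4\int_\S\dv\big(Ye^{u/2}\big)\le\theta'\left(\frac12E(u)+2\int_\S|K|e^u\right)+C.$$
Hence $\I(u)\ge\frac{1-\theta'}2E(u)+4\pi\bar u-C$.

Suppose there is a subsolution. The maximum $\underline u$ of its $k$ rotated copies is a $k$-symmetric subsolution. On the closed convex set $\{u\in\Hs:u\ge\underline u\}$ the functional $\I$ is coercive and weakly lower semicontinuous, so it has a minimizer $u$.

We check that $u$ is a critical point, following \cite[Theorem I.2.4]{struwebook}. For smooth $\vfi\in\Hs$, set $\vfi_\e=(\underline u-u-\e\vfi)_+$. Then $u+\e\vfi+\vfi_\e$ is admissible, so
$$0\le\e\,\I'(u)\vfi+\big(\I'(u)-\I'(\underline u)\big)\vfi_\e.$$
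On $\{\vfi_\e>0\}$, both $u-\underline u$ and $\vfi_\e$ are $O(\e)$. So the last term is at most
$$C\e\int_{\{0<u-\underline u\le C\e\}}|\nabla(u-\underline u)|+O(\e^2)=o(\e).$$
Thus $\I'(u)\vfi\ge0$ for all such $\vfi$, and $u$ is a solution. The converse holds because solutions are subsolutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
Let $\l_*$ be the infimum of those $\l$ for which $(P_\l)$ has a subsolution. There is no solution for $\l<\l_*$, and there is a subsolution for every $\l>\l_*$.

Put $\l_1=-\infty$ if $K$ is positive somewhere, and $\l_1=\min_{\de\S}\big(\sqrt{|K|}-h\big)$ otherwise. The pair $(K,h+\l)$ satisfies (H1) exactly when $\l>\l_1$. Lemma \ref{lem:mp} and Proposition \ref{prop:ae}, applied around each such $\l$, give a $k$-symmetric solution for almost every $\l>\l_1$. In particular $\l_*\le\l_1$. If $\l_*<\l<\l_1$, then (H2) is vacuous for $(K,h+\l)$, and Theorem \ref{thm:main}(2) gives a $k$-symmetric solution.

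Finally, if $K\le0$, testing a subsolution with $1$ shows that $\l_*\ge-\max h$.
\end{proof}

\section{The case \texorpdfstring{$\chi(\S)=0$}{of zero Euler characteristic}}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By Corollary \ref{cor:ex}, we only have to check the mountain pass geometry. Since $\int_{\de\S}h<0$, by continuity there are $r,c_0,\l_0>0$ such that
$$\int_{\de\S}(h+\l)e^{w/2}\le-c_0N(w)\qquad\text{if }\bar w=0,\ E(w)\le r,\ |\l|\le\l_0.$$
Both sides scale in the same way when a constant is added to $w$, so the condition $\bar w=0$ can be dropped.

Let $N(u)=\delta$. If $E(u)\le r$, then $\I_\l(u)\ge4c_0\delta-C\delta^2$. If $E(u)>r$, then $\I_\l(u)\ge\frac r2-C(\delta+\delta^2)$. We fix $\delta$ so small that $\I_\l\ge c_0\delta$ on $\{N=\delta\}$.

A very negative constant $u^0$ has $N(u^0)<\delta$ and $\I(u^0)<c_0\delta$. Lemma \ref{lem:down} gives $u^1$ with $N(u^1)>\delta$ and $\I(u^1)<0$. After decreasing $\l_0$, these inequalities and (H1) hold for $|\l|\le\l_0$, and $c(\l)\ge c_0\delta>0$.
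\end{proof}

\section{Non-existence in the degenerate case}

On $\D$, problem \eqref{P} reads $-\Delta u=2Ke^u$, $\de_\nu u+2=2he^{u/2}$. We also use the coordinate $\zeta=s+it$, $t\ge0$, defined by $z=e^{i\zeta}\in\D$. In this coordinate the metric is $y^{-2}|d\zeta|^2$, where
$$y=\hat y/|z|,\qquad\hat y:=e^{-u/2}.$$
The function $y$ is $2\pi$-periodic in $s$ and solves \eqref{y} on the whole half-plane.

\begin{proof}[Proof of Theorem \ref{thm:non}(1)]
For $h\ne1$, Theorem \ref{thm:main} applies. Suppose that $u$ is a solution for $h=1$. We first show that $u$ is radial, by the method of moving spheres (see \cite{lizhu}).

Fix $e\in\de\D$. For $r\in[0,1)$ let $\iota_r$ be the reflection in the hyperbolic geodesic which crosses the diameter through $e$ orthogonally at $re$. Let $\Omega_r$ be the side of this geodesic containing $e$. The function $u\circ\iota_r+2\log|\iota_r'|$ solves the problem with $K\circ\iota_r$ in place of $K$. In $\Omega_r$ we have $|\iota_rx|\le|x|$, hence $K\circ\iota_r\ge K$. So $v_r:=u\circ\iota_r+2\log|\iota_r'|-u$ vanishes on the geodesic and satisfies
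\begin{equation}\label{ms}
-\Delta v_r\ge c_1v_r\ \text{ in }\Omega_r,\qquad\de_\nu v_r=c_2v_r\ \text{ on }\Omega_r\cap\de\D,
\end{equation}
with $c_1,c_2$ bounded locally uniformly in $r$.

For $r$ close to $1$, $\iota_r$ is the inversion in a circle of small radius $\rho$. If $x\in\Omega_r$ is at distance $\rho/\alpha$ from its center, with $\alpha\ge1$, then
$$v_r(x)\ge4\log\alpha-\|\nabla u\|_\infty\min\{2,\rho(\alpha-1/\alpha)\}\ge0.$$

Suppose now that $v_{r_0}\ge0$ for some $r_0>0$. Then $v_{r_0}\not\equiv0$, because $K\circ\iota_{r_0}\ne K$ at the point $\iota_{r_0}(0)\in\Omega_{r_0}$. By the strong maximum principle and Hopf's lemma, $v_{r_0}>0$ in $\Omega_{r_0}$ and on its boundary arc, away from the geodesic. Let $w$ be the negative part of $v_r$, extended by zero to $\D$. As $r\to r_0$, the area of $\{w>0\}$ and the length of its trace on $\de\D$ tend to $0$. Testing \eqref{ms} with $w$ and using the H\"older, Sobolev and Poincar\'e inequalities gives
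$$\int_\D|\nabla w|^2\le C\int_\D w^2+C\int_{\de\D}w^2\le o(1)\int_\D|\nabla w|^2.$$
So $v_r\ge0$ for $r$ near $r_0$. By continuity we reach $v_0\ge0$. As $e$ is arbitrary, $u$ is radial.

Thus $y=y(t)$ satisfies $yy''-y'^2=K$ and $y'(0)=1$. The function $P:=y''/y=(y'^2+K)/y^2$ satisfies $P'=K_t/y^2\ge0$. It tends to $1$ as $t\to\infty$, because $y=\hat ye^t$. Let $T=\log5$. On $[0,T]$ we have $K=-1$, so $y=y(0)+t$ and $P=0$ there. Hence $y$ is convex and $y\ge t$ everywhere. We conclude that
$$1=\int_T^\infty\frac{K_t}{y^2}\,dt\le\frac2{T^2}<1,$$
a contradiction.
\end{proof}

In the second example, the boundary values of $\sqrt y$ solve an equation of the type $4f''+f=(h^2-1)/f^3$, up to a non-local error. For singular ordinary differential equations with a sign-changing weight, Ure\~na \cite{urena} constructed weights admitting no periodic solution. The example below is a non-local counterpart of that phenomenon.

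\begin{proof}[Proof of Theorem \ref{thm:non}(2)]
Let $d=\frac1{10}$. Let $\beta$ be smooth and $\pi$-periodic, increasing from $0$ to $1$ on $[0,\frac d2]$, decreasing to $0$ on $[\frac d2,d]$, and zero on $[d,\pi]$. For small $a>0$ set
$$h(s):=1+a^2\beta(s)^4-a\,w(s),\qquad w(s):=\beta(s-2d)^4.$$
We call $B_1=[0,d]$ and $B_2=B_1+\pi$ the \emph{bumps}, and $[2d,3d]$ and $[2d,3d]+\pi$ the \emph{wells}. Suppose that solutions exist for a sequence $a\to0$. All constants below are independent of $a$.

Since $K\equiv-1$, differentiating \eqref{y} shows that
$$S:=-\frac{4y_{\zeta\zeta}}y=1+\frac{4z^2\hat y_{zz}}{\hat y}$$
is holomorphic in $z\in\D$. On $\{t=0\}$ write $S=q+i\mu$ and $f=\sqrt y$, and use primes for $\de_s$. From \eqref{y} we get $S=(y_{tt}-y''+2ih')/y$ and $y_{tt}=(y'^2+h^2-1)/y-y''$. Therefore
\begin{equation}\label{ode}
\mu=\frac{2h'}y,\qquad4f''+qf=\frac{h^2-1}{f^3}.
\end{equation}
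As $S=1+O(z^2)$, we also recover the Kazdan--Warner identity (compare \cite{jlmr}):
\begin{equation}\label{kw}
\int_0^{2\pi}X\,\frac{h'}y\,ds=0\qquad\text{for all }X\in\operatorname{span}\{1,\cos s,\sin s\}.
\end{equation}
Let $M:=\max f$.

\smallskip
\emph{Step 1: $|\mu|\le C\sqrt a$ on the wells, and $M^2\ge c\sqrt a$.}

Let $b=\beta(s-2d)>0$. On the interval of radius $\rho=b/(2\|\beta'\|_\infty)$ around $s$ we have $h\le1-\eta$, where $\eta=ab^4/16$. Apply Lemma \ref{lem:bar} with $s_0=s$, $\kappa=t_0/R=\sqrt{1-\eta/2}$ and $R\sqrt{\eta/2}=\rho$. It gives
$$y(s,0)\ge\frac{\kappa\rho^2}{2R}\ge c\sqrt a\,b^3.$$
Since $|h'(s)|\le Cab^3$ and $\max\beta=1$, both claims follow.

\smallskip
\emph{Step 2: $\int_{B_j}|\mu|\,ds\le Ca$.}

By Liouville's formula, $\hat y=\im\Psi/|\Psi'|$ for a holomorphic immersion $\Psi$ of the closed disk into the upper half-plane. Let $\alpha=\arg(iz\Psi'(z))$ be the tangent angle of the boundary curve, and let $d\ell=ds/y$ be its hyperbolic length element. The boundary condition reads
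$$\frac{d\alpha}{d\ell}=h-\cos\alpha,$$
and $\alpha$ increases by $2\pi$ in one full turn.

Since $h>0$, the angle crosses the levels $\frac\pi2+j\pi$ only upwards. So it decreases by at most $\pi$ along any arc, and hence increases by at most $3\pi$ along any arc of $\de\D$. An arc on which $h\ge1+\eta$, with $\eta>0$, therefore has hyperbolic length at most
$$\int_0^{4\pi}\frac{d\alpha}{1+\eta-\cos\alpha}\le\frac{4\pi}{\sqrt\eta}.$$
In $B_j$ the sets $\{h\ge1+\eta\}$ are arcs, and $|h'|\le C\sqrt a\,(h-1)^{3/4}$. Thus
$$\int_{B_j}|\mu|\,ds=2\int_{B_j}|h'|\,d\ell\le C\sqrt a\int_0^{a^2}\eta^{-1/4}\eta^{-1/2}\,d\eta\le Ca.$$

\smallskip
\emph{Step 3: the limit of $f/M$.}

Let $A_1=[4d-\pi,\frac32d]$ and $A_2=A_1+\pi$. The arc $A_j$ contains $B_j$ and meets neither the wells nor the other bump. We claim that, along a subsequence, $f/M\to F$ uniformly on the circle, where $\max F=1$ and
\begin{equation}\label{lim}
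4F''+F\le0\ \text{ off }B_1\cup B_2,\qquad F=c_j\left|\sin\frac{s-s_j}2\right|\ \text{ on }A_j,
\end{equation}
for some $c_j\ge0$ and $s_j\in\R$.

By Schwarz's formula,
$$S=1+\frac i{2\pi}\int_0^{2\pi}\frac{e^{i\sigma}+z}{e^{i\sigma}-z}\,\mu(\sigma)\,d\sigma=S_0+S_1,$$
where $S_1$ is the part of the integral coming from the bumps. By Step 2,
$$|S_1|\le\frac{Ca}{\dist(\zeta,\text{bumps})}\le\frac{Ca}t\qquad\text{for }0<t\le1.$$
By Step 1, $S_0-1$ is $O(\sqrt a)$ in $L^2$ of the circle. Moreover, $S_0$ is holomorphic in a neighborhood of the rectangle $A_j\times[0,1]$, is real on $A_j$, and equals $1+O(\sqrt a)$ on that rectangle.

Off the bumps we therefore have $q\to1$ in $L^2_{\rm loc}$, and $4f''+qf\le0$ by \eqref{ode}. So $(f/M)''\le|q|/4$ and $0\le f/M\le1$ there. This makes $f/M$ locally uniformly Lipschitz off the bumps, and gives both the convergence and the inequality in \eqref{lim} on that set.

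Now fix $j$ and let $\sigma$ be the left endpoint of $A_j$. Let $g_1,g_2$ solve $4g_{\zeta\zeta}+Sg=0$ with the same Cauchy data at $\sigma$ as $\cos\frac{\zeta-\sigma}2$ and $\sin\frac{\zeta-\sigma}2$. Let $g_1^0,g_2^0$ be the corresponding solutions with $S_0$ in place of $S$. On $A_j$ the $g^0_l$ are real and differ from that cosine and sine by $O(\sqrt a)$.

To compare $g_l$ with $g^0_l$ at $s\in A_j$, follow the polygonal path $\sigma\to\sigma+i\to s+i\to s$. On the first two segments $S_1=O(a)$, so $g_l-g_l^0$ and its derivative are $O(a)$. On the last segment use the integral equation, with $\zeta_1=s+i$:
$$g(\zeta)=g(\zeta_1)+g_\zeta(\zeta_1)(\zeta-\zeta_1)-\frac14\int_{\zeta_1}^\zeta(\zeta-\zeta')S(\zeta')g(\zeta')\,d\zeta'.$$
Here $|\zeta-\zeta'|\le\im\zeta'$, so $|(\zeta-\zeta')S_1(\zeta')|\le Ca$. Gronwall's lemma gives $g_l=g_l^0+O(a)$ uniformly on $A_j$.

The real function $y$ satisfies $4y_{\zeta\zeta}+Sy=0$ and the conjugate equation. Hence $y=\sum_{l,m}\gamma_{lm}g_l\overline{g_m}$ for a constant Hermitian matrix $\gamma$. At $\sigma$, where $h=1$, we find
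$$\gamma_{11}=y>0,\qquad\gamma_{21}=y'-i,\qquad\det\gamma=y\Delta y-|\nabla y|^2=-1.$$
So $\det\re\gamma=0$, and $\re\gamma=\xi\otimes\xi$ for some $\xi\in\R^2$. It follows that
$$y=(\xi_1g_1^0+\xi_2g_2^0)^2+O\big(a(1+|\xi|^2)\big)\qquad\text{on }A_j.$$
Since $y\le M^2$ and $M^2\ge c\sqrt a$, we get $|\xi|\le CM$, and the error term is $o(M^2)$. Passing to a subsequence along which $\xi/M$ converges proves the claim.

\smallskip
\emph{Step 4: $F$ has exactly one zero.}

By \eqref{lim}, $F$ is concave on each of the two open arcs between the bumps. If it vanished at a point of one of them, it would vanish on that whole arc. Then $c_1=c_2=0$, so $F$ would vanish on the other arc too, and $F\equiv0$. Hence $c_1,c_2>0$ and $F$ can vanish only in the bumps, at most once in each. Away from its zeros, $4F''+F\le0$.

If $F$ had no zero, integrating this inequality would give $\int F\le0$, which is false.

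Suppose $F$ has two zeros $s_1\in B_1$ and $s_2\in B_2$. By symmetry we may assume $c_1\ge c_2$. Then $|F'|\le c_1/2$ on $A_1\cup A_2$, and by concavity also on the rest of the circle. The point $4d-\pi$ is within $4d$ of $s_2$ modulo $2\pi$, so $F(4d-\pi)\le2dc_1$. But this point lies in $A_1$, at a distance between $\pi-4d$ and $\pi$ from $s_1$, so $F(4d-\pi)\ge c_1\cos2d$. This is impossible for $d=\frac1{10}$.

\smallskip
\emph{Step 5: conclusion.}

By symmetry we may assume that the zero is $s_1\in B_1$. On $(s_1,s_1+2\pi)$ the measure $4F''+F$ is non-positive. Its integral against $\sin\frac{s-s_1}2$ vanishes, as one sees by integrating by parts. So this measure is zero, and $F=\sin\frac{s-s_1}2$ on that interval. Define
$$X(s):=\begin{cases}-\sin\frac s2\,\sin\frac{s-d/2}2&\text{if }s_1\ge\frac d2,\\[3pt]
\sin\frac{s-d}2\,\sin\frac{s-d/2}2&\text{if }s_1<\frac d2.\end{cases}$$
Then $X$ is admissible in \eqref{kw}, and $Xh'\ge0$ on $B_1$. For $\theta\in[0,d]$ the function $\sin\frac{s-\theta}2\big/\sin\frac{s-s_1}2$ is positive on $(d,2\pi)$, and its derivative has the sign of $\theta-s_1$. In both cases it follows that $(X/F^2)'>0$ on $(d,2\pi)$.

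Multiply \eqref{kw} by $M^2/a$. The contribution of $B_1$ is non-negative. The contribution of $B_2$ is $O(a)$, since $F>0$ there. The contribution of the wells converges to
$$-\int_d^{2\pi}\frac X{F^2}\,w'\,ds=\int_d^{2\pi}\left(\frac X{F^2}\right)'w\,ds>0.$$
This contradicts \eqref{kw}. Hence there is no solution for any sufficiently small $a>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahlfors} L. V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. 43 (1938), 359--364.

\bibitem{bls} L. Battaglia, R. L\'opez-Soriano, \emph{A mean field problem approach for the double curvature prescription problem}, arXiv:2309.07735.

\bibitem{cherrier} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. 57 (1984), 154--206.

\bibitem{cr} S. Cruz-Bl\'azquez, D. Ruiz, \emph{Prescribing Gaussian and geodesic curvature on disks}, Adv. Nonlinear Stud. 18 (2018), 453--468.

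\bibitem{dingliu} W. Ding, J. Liu, \emph{A note on the problem of prescribing Gaussian curvature on surfaces}, Trans. Amer. Math. Soc. 347 (1995), 1059--1066.

\bibitem{jeanjean} L. Jeanjean, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

\bibitem{jlmr} A. Jevnikar, R. L\'opez-Soriano, M. Medina, D. Ruiz, \emph{Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, Anal. PDE 15 (2022), no. 8.

\bibitem{lllz} J. Li, L. Liu, Y. Liu, M. Zhu, \emph{On the existence problem for a double mean field equation and its application to prescribed curvature problems}, arXiv:2610.17571.

\bibitem{lizhu} Y. Y. Li, M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. 80 (1995), 383--417.

\bibitem{liuhuang} P. Liu, W. Huang, \emph{On prescribing geodesic curvature on $D^2$}, Nonlinear Anal. 60 (2005), 465--473.

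\bibitem{lmr} R. L\'opez-Soriano, A. Malchiodi, D. Ruiz, \emph{Conformal metrics with prescribed Gaussian and geodesic curvatures}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022); arXiv:1806.11533.

\bibitem{lrr1} R. L\'opez-Soriano, F. J. Reyes-S\'anchez, D. Ruiz, \emph{Prescribing curvatures in the disk via conformal changes of the metric: the case of negative Gaussian curvature}, arXiv:2401.09153.

\bibitem{lrr2} R. L\'opez-Soriano, F. J. Reyes-S\'anchez, D. Ruiz, \emph{Conformal metrics on the disk with prescribed negative Gaussian curvature and boundary geodesic curvature}, arXiv:2602.15471.

\bibitem{moser} J. Moser, \emph{On a nonlinear problem in differential geometry}, in: Dynamical Systems (Salvador, 1971), Academic Press, 1973, 273--280.

\bibitem{ruiz} D. Ruiz, \emph{Conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, Math. Ann. (2024).

\bibitem{struwe} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

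\bibitem{struwebook} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.

\bibitem{struweflow} M. Struwe, \emph{The prescribed curvature flow on the disc}, Ars Inven. Anal. (2024).

\bibitem{urena} A. J. Ure\~na, \emph{A counterexample for singular equations with indefinite weight}, Adv. Nonlinear Stud. 17 (2017).

\end{thebibliography}

\end{document}
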